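# Whitehead doubles and the integral geography of Legendrian contact homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Bourgeois and Connolly on the integral linearized and bilinearized contact homology of Legendrian knots. One operation adds every required summand. In the bilinearized case we apply it to a Whitehead double, whose homology does not depend on the companion knot. We also treat a case that the original proof omits. As a consequence, we disprove the conjecture of Bourgeois and Connolly on the linearized geography.

## 1. Introduction

All Legendrian knots lie in standard $\mathbb R^3$ and have rotation number zero. Augmentations are graded and, unless stated otherwise, $\mathbb Z$-valued. For a graded module $M$, put $\overline M_k=M_{-k}$ and $M[s]_k=M_{k+s}$. The letters $F$ and $T$ denote finitely generated graded $\mathbb Z$-modules, free and torsion respectively.

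We prove both main theorems of Bourgeois and Connolly [BC].

**Theorem A.** *The linearized contact homology of a knot has the form $\mathbb Z[-1]\oplus F\oplus\overline F\oplus T\oplus\overline T[1]$. Conversely, for all $F$ and $T$ there are a knot and an augmentation with*
$$LCH^\varepsilon\cong\mathbb Z[-1]\oplus F\oplus\overline F\oplus\mathbb Z^{2d}[0]\oplus T\oplus\overline T[1],$$
*where $d\ge0$ depends only on $T$.*

**Theorem B.** *The modules $LCH^{\varepsilon_1,\varepsilon_2}$, for pairs of non-homotopic augmentations of knots, are exactly the modules $\mathbb Z[0]\oplus F\oplus T$ with $F$ of even rank.*

### Earlier work

Over $\mathbb Z/2$, the linearized and bilinearized geographies were determined in [BST] and [BG]. Lipshitz and Ng [LN] found torsion for knots, and realized any finitely generated abelian group in any one degree other than $0$ and $1$.

The only proof of Theorems A and B that I know is in [BC]. It uses four separate constructions, for the free and torsion parts of each theorem. For Theorem B it assembles the pieces by double connected sums. These create unwanted homology, which is removed by "unclasping" after the augmentations have been tracked through sequences of Reidemeister moves.

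### What is new

Our construction has two steps.

1. A *lasso* adds the homology of any set of consecutive strands, with a chosen shift (Lemma 3).
2. In a Whitehead double, for a suitable pair of augmentations, each crossing of the companion contributes an acyclic complex (Lemma 4). We may therefore put whatever strands we need into the companion, and the homology remains $\mathbb Z[0]$.

No unwanted homology appears, and no Reidemeister moves or unclasping are used. Sections 2–5 replace the whole argument of [BC].

Section 6 handles a case omitted there. The summand $\mathbb Z[0]$ in Theorem B comes from [BC, Proposition 2.1], which asserts that $\varepsilon_1-\varepsilon_2$ is nonzero on $LCH_0$ for non-homotopic augmentations. This holds over a field but fails over $\mathbb Z$.

For example, the knot $m(8_{21})$ of [LN, §2.2] has augmentations with values $(2,-1,1,0,0,1)$ and $(2,-1,1,0,1,1)$ on its degree $0$ chords $a_1,\dots,a_6$. The nonzero differentials of these chords are $\partial a_2=a_4a_{11}$ and $\partial a_5=-a_{11}a_1$. So the two augmentations are homotopic over $\mathbb Q$ but not over $\mathbb Z$. To cover such pairs we prove the following new result.

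**Theorem C.** *Let $\varepsilon$ be an augmentation of a knot with $LCH_0^\varepsilon$ finite. Then $LCH_0^\varepsilon=0$, and every augmentation homotopic to $\varepsilon$ over $\mathbb Q$ is homotopic to it over $\mathbb Z$.*

Bourgeois and Connolly conjectured that one can always take $d=0$ in Theorem A. By Theorem C, this is false for $F=0$ and $T=(\mathbb Z/2)[0]$.

### Sources of ideas

Interlaced unknots are used in [BG, BC]. The mechanism producing torsion is that of [LN, BC]. The alternating augmentations on the $n$-copy of the unknot [Mi] come from [BG]. Augmentations of Whitehead doubles were studied by Fuchs [Fu] and Sivek [Si], and the half-disk matrices below follow [Si].

### Standard facts used

We use the combinatorial DGA over $\mathbb Z$ and its invariance [Ch, ENS, Ng], and the fact that $\varepsilon(t)=-1$ for a knot with one base point [Le]. We also use the following two facts for knots, with coefficients in $\mathbb Z$ or a field.

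**(H) Homotopy** [NRSSZ, §5.3; BG, §3]. Two augmentations are homotopic exactly when the cocycle $\varepsilon_1-\varepsilon_2$ is zero in $LCH^0_{\varepsilon_1,\varepsilon_2}$. Homotopy is an equivalence relation, and bilinearized homology depends only on the homotopy classes.

**(D) Duality** [Sa; EES; BCh; NRSSZ, §5]. There is an exact sequence
$$\cdots\to LCH^{-k}_{\varepsilon_2,\varepsilon_1}\to LCH_k^{\varepsilon_1,\varepsilon_2}\to H_k(\Lambda)\to LCH^{1-k}_{\varepsilon_2,\varepsilon_1}\to\cdots$$
in which $[\Lambda]$ maps to $\pm[\varepsilon_1-\varepsilon_2]$.

## 2. Plats

Our fronts are plats. There are $2n$ strands, numbered from the top, and cusps join strands $2i-1$ and $2i$ at both ends. Write $\mu_a$ for the Maslov potential of strand $a$. A crossing of strands $k,k+1$ has degree $\mu_k-\mu_{k+1}$, read on its left.

We put a base point $t_i$ at each right cusp. On a knot these can be slid together into one [NR]. Since $\varepsilon(t_i)=\pm1$, this only changes the signs of generators in our complexes.

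On a vertical slice, let $A_{ab}$, for $a<b$, be the signed sum of the words of the half-disks that start at a left cusp and end between strands $a$ and $b$. At the far left, $A=\sum E_{2i-1,2i}$, where $E_{ab}$ denotes a matrix unit. A crossing $c$ of strands $k,k+1$ has $\partial c=A_{k,k+1}$. To its right, $A'_{k,k+1}=0$, and for $a<k$ and $b>k+1$,
$$
\begin{aligned}
A'_{a,k}&=A_{a,k+1}+A_{a,k}c, & A'_{a,k+1}&=A_{a,k},\\
A'_{k+1,b}&=A_{k,b}-(-1)^{|c|}cA_{k+1,b}, & A'_{k,b}&=A_{k+1,b}.
\end{aligned}\tag{1}
$$
The other entries are unchanged. The $i$th right cusp has degree $1$ and differential $t_i+A_{2i-1,2i}$.

Assign integers $\varepsilon(c)$ to the crossings, zero in nonzero degrees, and put $D=\varepsilon(A)$. This defines an augmentation exactly when $D_{k,k+1}=0$ just before each crossing and $D_{2i-1,2i}=\pm1$ at the far right. In that case (1) becomes
$$D'=B(\varepsilon(c))^{-1}D\,B(\varepsilon(c)),\qquad B(s)=\begin{pmatrix}s&1\\1&0\end{pmatrix}\text{ on strands }k,k+1.\tag{2}$$

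In particular $D^2=0$. So a set $I$ of consecutive strands in a slice gives a complex $C_\varepsilon(I)$. It has generators $v_a$ of degree $\mu_a$, for $a\in I$, and differential $v_a\mapsto\sum_{b\in I}D_{ab}v_b$. Its dual $C_\varepsilon(I)^*$ has generators in degrees $-\mu_a$.

The bilinearized complex is filtered by the horizontal position of its generators. A *block* is the grid of crossings $c_{ab}$ formed when a set $I$ of consecutive strands crosses a set $J$ lying just below it.

**Lemma 1 (blocks).** *The subquotient complex spanned by a block is $C_{\varepsilon_1}(I)\otimes C_{\varepsilon_2}(J)^*$. After the block, the entries of $A$ within $I$ and within $J$ are unchanged, and those between $J$ and $I$ vanish.*

*Proof.* Follow a half-disk leftwards through the block. Its upper side can turn only from $I$ to $J$, its lower side can turn only from $J$ to $I$, and the two sides cannot meet. This proves the second assertion. It also shows that a disk ending at $c_{ab}$ has at most one other corner in the block. Thus, with $A$ read before the block,
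$$\partial c_{ab}=A_{ab}+\sum_{a'\in I}A_{aa'}c_{a'b}-\sum_{b'\in J}(-1)^{|c_{ab'}|}c_{ab'}A_{b'b}.\tag{3}$$
Now bilinearize and discard the generators to the left of the block. ∎

Suppose two adjacent right cusps have strands $1,2$ and $3,4$, with $\mu_2=\mu_3$. To *join* them is to insert a last crossing $z$ between strands $2$ and $3$. If the cusps lie on different components, this merges the components.

**Lemma 2 (joins).** *Every augmentation extends over a join, after changing its values on the base points.*

*Proof.* We have $D_{23}=0$ by degree, and $D_{12},D_{34}=\pm1$. Choose $\varepsilon(z)$ so that $D'_{12}=D_{13}+D_{12}\varepsilon(z)=1$. From $D^2=0$ we get $D_{12}D_{24}=-D_{13}D_{34}$. Hence
$$D_{12}D'_{34}=D_{12}\bigl(D_{24}-\varepsilon(z)D_{34}\bigr)=-D_{34},$$
so $D'_{34}=\pm1$. ∎

Both of our constructions start from a *stack*: the plat without crossings whose components are unknots indexed by $i=L,L-1,\dots,-L$, from top to bottom. The $i$th unknot has upper strand $u_i$ of potential $i+1$ and lower strand $l_i$ of potential $i$. Neighbouring unknots can be joined. We always take $L$ sufficiently large.

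## 3. The restrictions

The total rank of $LCH$ has the parity of its Euler characteristic $tb$. This is odd, since the rotation number is zero.

**Theorem A.** Take $\varepsilon_1=\varepsilon_2$ in (D), so that $[\Lambda]$ maps to zero. Then $0\to LCH^0\to LCH_0\to\mathbb Z$ is exact. Its last map vanishes because $LCH^0$ and $LCH_0$ have equal rank. Therefore
$$LCH_1\cong LCH^{-1}\oplus\mathbb Z,\qquad LCH_k\cong LCH^{-k}\quad(k=0\text{ or }k\ge2).\tag{4}$$
The group $LCH^{-k}$ has the rank of $LCH_{-k}$ and the torsion of $LCH_{-k-1}$. Since the total rank is odd, $LCH_0$ has even rank. Let $T$ be the torsion in degrees $\ge0$. Let $F$ be the free part in negative degrees together with half of the free part in degree $0$. This gives the stated form.

**Theorem B.** By parity, it suffices to show that $LCH_0^{\varepsilon_1,\varepsilon_2}$ has positive rank. Suppose it is finite. By (H), the augmentations are homotopic over $\mathbb Q$, and $LCH_0^{\varepsilon_1}$ is finite. By Theorem C they are homotopic over $\mathbb Z$, a contradiction. This is the only use of Theorem C.

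## 4. Lassos, and the construction for Theorem A

**Lemma 3 (lassos).** *Let $\Lambda$ be a plat knot with augmentations $\varepsilon_1,\varepsilon_2$, and let $I$ be a set of consecutive strands in a slice. Suppose some right cusp has upper strand of potential $\nu-1$. Then there is a plat knot, with two augmentations, whose bilinearized homology is*
$$LCH^{\varepsilon_1,\varepsilon_2}(\Lambda)\ \oplus\ H\bigl(C_{\varepsilon_1}(I)\bigr)[\nu]\ \oplus\ H\bigl(C_{\varepsilon_2}(I)^*\bigr)[-\nu].$$
*The new augmentations keep their values on the old crossings, and are equal if $\varepsilon_1=\varepsilon_2$. Every choice of $(I,\nu)$ available for $\Lambda$ remains available, with the same complexes, so the operation can be repeated.*

*Proof.* Add an unknot $O$ below $\Lambda$, with strands of potentials $\nu$ and $\nu-1$. Route it as follows.

- Just after the given slice, its two strands rise together until they are directly below $I$.
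- The upper strand crosses $I$ upwards and then crosses back.
- The two strands return together to the bottom.
- At the far right, they rise together until they have just crossed the two strands of the given cusp.

Extend both augmentations by zero on the new crossings. By (2), each $D$ is the direct sum of the matrices for $\Lambda$ and $O$, so these are augmentations.

A disk boundary changes component only at a new crossing, and words containing two new crossings linearize to zero. Hence the complex is a direct sum of four pieces:

- the complex of $\Lambda$;
- the right cusp $o$ of $O$;
- the new crossings whose upper-left strand lies on $\Lambda$;
- the new crossings whose upper-left strand lies on $O$.

The two strands of $O$ form the contractible complex $\mathbb Z\xrightarrow{1}\mathbb Z$. By Lemma 1, every block in which they travel together is acyclic. Each of the last two pieces contains exactly one other block. These blocks are $C_{\varepsilon_1}(I)[\nu]$ and $C_{\varepsilon_2}(I)^*[-\nu]$.

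Finally, join $o$ to the given cusp $a$ just below it, and give the new crossing $z$ the value $1$. Number the four strands $1,\dots,4$. By Lemma 1, the entries of $A$ between $\{1,2\}$ and $\{3,4\}$ vanish just before $z$. Thus
$$\partial z=0,\qquad \partial o=t+A_{12}z,\qquad \partial a=t'-zA_{34}.$$
So $o\mapsto z$ is an acyclic subcomplex of the bilinearized complex. The quotient is the previous complex with $o$ removed and $a$ replaced by $-a$. The remaining assertions are clear from the construction. ∎

**Construction for Theorem A.** Write $T$ as a sum of homogeneous cyclic groups, and let $m_1,\dots,m_d$ be the distinct orders that occur. In a stack, let $l_{2j}$ and $u_{2j-1}$ cross twice, for $j=1,\dots,d$. Give these two crossings the values $m_j$ and $0$. By (1) this is an augmentation, and between the two crossings the strands $u_{2j},u_{2j-1}$ form the complex $\mathbb Z\xrightarrow{m_j}\mathbb Z$.

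Join all neighbouring unknots. The resulting knot has $2d+2L$ crossings, all of degree $0$, and $2L+1$ right cusps. By (4), its homology is $\mathbb Z[-1]\oplus\mathbb Z^{2d}[0]$.

A lasso around one strand adds $\mathbb Z$ in degrees $k$ and $-k$. A lasso around the two strands above adds $\mathbb Z/m_j$ in degrees $k$ and $-k-1$. In both cases we can prescribe $k$ by choosing $\nu$. One lasso for each cyclic summand of $F$ and $T$ proves Theorem A. ∎

## 5. Whitehead doubles, and the construction for Theorem B

Let $K$ be a plat knot. Take two copies $K^+$ and $K^-$, with $K^+$ slightly higher and with its potential raised by $1$. Each strand $a$ becomes a *band* $\{a^+,a^-\}$. Each crossing becomes a $2\times2$ block. Each cusp becomes two cusps and a crossing of degree $0$. Joining the two copies of one right cusp gives the Whitehead double $W$.

Two augmentations $\alpha,\beta$ of $K$ give two augmentations of $W$. We define them on $K^+\cup K^-$ and extend them by Lemma 2.

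- Let $\varepsilon_1$ be $\alpha$ on $K^+$, $\beta$ on $K^-$, and zero on crossings between the copies.
- Let $\varepsilon_2$ be $\alpha$ on both copies. At the crossing arising from a left cusp of $K$ with upper strand $a$, let it be $(-1)^{\mu_a}$. Let it vanish on the other crossings between the copies.

The first is an augmentation because its matrices are direct sums. For the second, we claim that between the cusp crossings
$$D=D^\alpha\otimes1+S\otimes N,\qquad S=\operatorname{diag}\bigl((-1)^{\mu_a}\bigr),\quad N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\tag{5}$$
where $D^\alpha$ is the matrix of $\alpha$ on $K$. This holds at the left by (1). At the block of a crossing $c$, the four differentials (3) evaluate to the entries of $\alpha(c)(S_{kk}-S_{k+1,k+1})N$. These vanish because $\alpha$ is graded. Conjugation by $B(\alpha(c))\otimes1$ preserves the form (5). At the right cusps, the required conditions are those for $\alpha$.

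By (5), **the $\varepsilon_2$-complex of every band is contractible.**

**Lemma 4.** *For all $K,\alpha,\beta$, we have $LCH^{\varepsilon_1,\varepsilon_2}(W)\cong\mathbb Z[0]$.*

*Proof.* Work over any field. By Lemma 1, every block is acyclic, for either order of the augmentations. If $K$ has $n$ right cusps, the remaining generators are $2n+1$ crossings of degree $0$ and $2n$ cusps. So, in either order, the homology lies in degrees $0$ and $1$ and has Euler characteristic $1$.

The first crossing of $W$ is a cycle on which $\varepsilon_1-\varepsilon_2=\pm1$. Hence $[\Lambda]$ has nonzero image in (D), and
$$LCH_1^{\varepsilon_1,\varepsilon_2}\cong LCH^{-1}_{\varepsilon_2,\varepsilon_1}=0.$$
Over every field the homology is therefore one-dimensional and lies in degree $0$. The universal coefficient theorem finishes the proof. ∎

**The companion.** Start with a stack. First let each $l_i$ cross $u_{i-1}$, at a crossing $x_i$. Then continue crossing strands $l_i$ with strands $u_j$, $j<i$, until all the $u$'s lie above all the $l$'s. Call this the *middle slice*. Repeat all these crossings in reverse order, and join all neighbouring unknots. This is our knot $K$.

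Any integers $\alpha_i$ with $\alpha_i\alpha_{i-1}=0$ define an augmentation of $K$. Give $x_i$ the value $-\alpha_i$, give the other crossings before the joins the value $0$, and apply Lemma 2. Indeed, by (2), after the $x_i$ the differential is
$$u_i\mapsto l_i-\alpha_iu_{i-1},\qquad l_i\mapsto\alpha_il_{i-1}.$$
It has no entry between $l_i$ and $u_j$ for $j<i$, and the later crossings only permute the strands.

**Construction for Theorem B.** Let $m_1,\dots,m_d$ be as before, and put
$$
\alpha_i=\begin{cases}1&i\text{ odd},\\0&\text{otherwise,}\end{cases}
\qquad
\beta_i=\begin{cases}1&i>0\text{ even},\\ m_j&i=1-2j,\ 1\le j\le d,\\0&\text{otherwise.}\end{cases}
$$
In the middle slice of $W$, the strand $l_i^+$ has potential $i+1$ and $l_i^-$ has potential $i$. Let $[a,b]$ be the union of the bands of $l_a,\dots,l_b$.

On $[0,r]$, the differential of $\varepsilon_1$ cancels the pairs $(l_1^+,l_0^+),(l_3^+,l_2^+),\dots$ and the pairs $(l_2^-,l_1^-),(l_4^-,l_3^-),\dots$. For $\varepsilon_2$, every complete band cancels. Lemma 3 therefore gives the following table, in which $r\ge0$.

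| $I$ | $H(C_{\varepsilon_1}(I))$ | $H(C_{\varepsilon_2}(I))$ | The lasso adds |
|---|---|---|---|
| $[-2j,1-2j]$ | $(\mathbb Z/m_j)\,l_{-2j}^-$ | $0$ | $\mathbb Z/m_j$ in degree $-2j-\nu$ |
| $[0,r]$, $r$ odd | $\mathbb Zl_0^-\oplus\mathbb Zl_r^-$ | $0$ | $\mathbb Z$ in degrees $-\nu$ and $r-\nu$ |
| $[0,r]\setminus l_0^-$, $r$ even | $\mathbb Zl_r^+$ | $\mathbb Zl_0^+$ | $\mathbb Z$ in degrees $r+1-\nu$ and $\nu-1$ |
| $[0,r]\setminus l_r^+$, $r$ even | $\mathbb Zl_0^-$ | $\mathbb Zl_r^-$ | $\mathbb Z$ in degrees $-\nu$ and $\nu-r$ |

The first row gives each cyclic summand of $T$. The second gives any pair of degrees with odd difference. The last two give any pair of degrees with even sum.

Split a homogeneous basis of $F$ into pairs. Add one lasso to $W$ for each pair and one for each cyclic summand of $T$. By Lemmas 3 and 4, the homology is $\mathbb Z[0]\oplus F\oplus T$. The first crossing is still a cycle on which the augmentations differ by $\pm1$, so they are not homotopic, even over $\mathbb Q$. ∎

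## 6. Proof of Theorem C

We must show that certain rational coboundaries are integral. A failure at a prime $p$ will give a linear relation modulo $p$. We lift that relation to the $p$-adic integers $\mathbb Z_p$, where it contradicts the hypothesis.

Put the knot in plat position, with crossings $c_1,c_2,\dots$ from left to right. Let $D_j$ be the matrix of $\varepsilon$ after $c_j$. The strands of the crossing under discussion are always called $k,k+1$.

### 6.1 Normal forms

We recall the normal form behind the correspondence between augmentations and rulings [Ba, HR, Le].

Call $D$ *split* if $D=U^{-1}\Delta U$, where $U$ is unipotent, upper triangular and degree-preserving, and $\Delta=\sum w_{ab}E_{ab}$. Here the pairs $a<b$, called *bars*, partition the strands, and the *weights* $w_{ab}$ are units. The matrix $D_0$ is split. The superdiagonal entries of $D$ and $\Delta$ agree.

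At a crossing $c$ we have $UB(\varepsilon(c))=B(s)U'$, where $s=\varepsilon(c)+U_{k,k+1}$ and $U'$ is again unipotent upper triangular. If $s=0$, the next matrix is split and the bars follow the strands. This includes the case $|c|\ne0$.

Suppose $|c|=0$. For one ordering $\{a,b\}=\{k,k+1\}$ we define a matrix $\rho$ commuting with $\Delta$.

- If one strand is the upper end of its bar and the other is a lower end, call them $a$ and $b$ respectively, and put $\rho=E_{ab}$.
- Otherwise, order them so that their partners satisfy $a'<b'$. Put $\rho=E_{ab}+\lambda E_{a'b'}$, with $\lambda$ the appropriate ratio of weights.

There are three types of crossing.

- **Return:** $a=k$. Replacing $U$ by $(1-s\rho)U$ reduces to the case $s=0$.
- **Departure:** $a=k+1$ and $s=0$.
- **Switch:** $a=k+1$ and $s$ is a unit. Then $(1-s^{-1}\rho)B(s)$ is upper triangular, with diagonal entries $s,-s^{-1}$ at $k,k+1$. So the next matrix is split with the same pairs. The quantity $w_{ab}^{(-1)^{\mu_a}}$ is multiplied by $\pm s$ for one of the two bars involved, and by $\pm s^{-1}$ for the other.

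Over a field these cases are exhaustive. Over $\mathbb Z_p$, a superdiagonal entry of a split matrix is zero or a unit, and every residue class of $s$ contains zero or a unit. This gives a lifting property.

**(L)** *Let $D$ be split over $\mathbb Z_p$. Any sequence of crossings (2), each with $D_{k,k+1}=0$, performed on its reduction modulo $p$ lifts to $\mathbb Z_p$ with all matrices split.*

Apply the normal form to $\varepsilon$ over $\mathbb Q$. Let $\Gamma$ be the graph with a vertex for each of the $n$ bars and an edge for each switch.

### 6.2 Coboundaries as matrices

Put $P_j=B(\varepsilon(c_1))\cdots B(\varepsilon(c_j))$. The matrix $X$ *in frame $j$* means $P_j^{-1}XP_j$. Thus $D_0$ is $D_j$ in frame $j$. Give $E_{ab}$ degree $\mu_a-\mu_b$, use graded commutators, and put
$$\langle X,Y\rangle=\sum_a(-1)^{\mu_a}(XY)_{aa}.$$
We use the following notation.

- $\mathfrak b_j$ and $\mathfrak n_j$ consist of the matrices that are upper triangular and strictly upper triangular in frame $j$. They are each other's orthogonal complements. The letter $\mathfrak a$ stands for either one, and $\mathfrak a^\perp$ for the other.
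- $\theta_j$ and $e_j$ are the matrices equal to $E_{k,k+1}$ in frames $j-1$ and $j$ respectively. They span $\mathfrak a_{j-1}$ and $\mathfrak a_j$ modulo $\mathfrak a_{j-1}\cap\mathfrak a_j$.
- $\mathfrak g$ consists of the degree $0$ matrices commuting with $D_0$. As $D_0$ is contractible, these are the degree $0$ commutators $[D_0,X]$. Hence $\mathfrak g^\perp=\mathfrak g$ in degree $0$.

For $|c_j|=0$, let $f_j(X)=\pm\langle e_j,X\rangle$ be the $(k+1,k)$ entry of $X$ in frame $j$. Suppose $X\in\mathfrak g\cap\mathfrak b_{j-1}$ has block $\left(\begin{smallmatrix}\lambda&b\\0&\lambda'\end{smallmatrix}\right)$ at $k,k+1$, in the frame of $\Delta$. Then $f_j(X)=b+s(\lambda-\lambda')$. If $c_j$ is not a return, then $\langle X,\rho\rangle=0$ forces $b=0$, so
$$f_j(X)=s(\lambda-\lambda').\tag{6}$$

Call returns *$\mathfrak n$-free*, and call both returns and switches *$\mathfrak b$-free*. If $c_j$ has degree $0$ and is not $\mathfrak a$-free, then
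$$\mathfrak g\cap\mathfrak a_{j-1}\subset\mathfrak a_j,\qquad\theta_j\notin\mathfrak g+\mathfrak a_j.\tag{7}$$
The inclusion follows from (6). For the second assertion, let $\pi$ be the projection onto the bar through strand $k$. Then $\rho+s\pi$ lies in $\mathfrak g\cap\mathfrak a_j^\perp$ and pairs with $\theta_j$ to give $\pm1$. If $|c_j|\neq0$, then $\mathfrak a_{j-1}$ and $\mathfrak a_j$ agree in degree $0$.

For a diagonal matrix $\tau\in\mathfrak g$ and a cochain $\kappa$ on the crossings of degree $-1$, put
$$h_j=\tau+\sum_{l\le j}\kappa(c_l)[D_0,\theta_l]\in\mathfrak g,\qquad f_j(h)=f_j(h_j).$$
Call $h$ *$\mathfrak a$-triangular before $j$* if $h_i\in\mathfrak a_i$ for all $i<j$. Since $[D_0,\theta_l]\in\mathfrak n_l$, this means that $f_i(h)=0$ for $i<j$, and that $\tau=0$ if $\mathfrak a=\mathfrak n$.

Suppose $h$ is $\mathfrak n$-triangular before $j$. Extend $\kappa$ to an $(\varepsilon,\varepsilon)$-derivation. Induction on (1) shows that $h_{j-1}$ is $\kappa(A)$ in frame $j-1$. Hence $f_j(h)=\delta\kappa(c_j)$, where $\delta$ is the linearized coboundary.

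By hypothesis, every rational cocycle of degree $0$ is a coboundary. So (7) gives:

**(R)** *The first crossing on which a nonzero degree $0$ cocycle is nonzero is a return.*

**Lemma 5.** *The graph $\Gamma$ is a forest, and every $D_j$ is split over $\mathbb Z$. For each return $c_j$, some integral $h$ is $\mathfrak n$-triangular before $j$ and has $f_j(h)\ne0$.*

*Proof.* We can vary the parameters $s$ at returns and switches independently, adjusting the values $\varepsilon(c_i)$ from left to right and keeping $s=0$ at departures. The result is a rational augmentation as long as the final weights are unchanged. The derivative of such a family is a cocycle.

Varying $s$ at one return gives a cocycle that starts at that return. It is a rational coboundary, and clearing denominators proves the last assertion.

Along a cycle of $\Gamma$, we could multiply the parameters by $\lambda^{\pm1}$ without changing the final weights. The resulting cocycle would start at a switch, contrary to (R). So $\Gamma$ is a forest.

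All initial and final weights are $\pm1$. Removing leaves of $\Gamma$ one at a time shows that $s=\pm1$ at every switch. The normal form is therefore integral. ∎

In particular, (6) and (7) also hold modulo every prime.

### 6.3 Integrality

**Lemma 6.** *In Lemma 5 one can take $f_j(h)=1$.*

*Proof.* Suppose $c_m$ is the first return for which this fails. Choose a prime $p$ dividing $f_m(h)$ for all integral $h$ that are $\mathfrak n$-triangular before $m$.

**Step 1.** *If $j<m$ and $c_j$ is $\mathfrak a$-free, some integral $h$ is $\mathfrak a$-triangular before $j$ and has $f_j(h)=1$.*

For returns this holds by the choice of $m$. A switch $c_j$ connects two components of the forest of earlier switches. Let $\tau$ be the projection onto the bars of one of them. Choose $\kappa$ successively to make $f_i(h)=0$ at the earlier returns. The diagonal entries of $h_i$ stay equal to $1$ on the chosen bars and $0$ on the others. By (6), $f_i(h)=0$ at the other earlier crossings, and $f_j(h)=\pm1$.

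We always take $\kappa(c_l)=0$ for $l\ge j$ in this step.

**Step 2: relations among the $f_i$.** Given scalars $z_i$ for the degree $0$ crossings with $i\le m$, put $\xi_j=\sum_{j<i\le m}z_ie_i$. Then
$$\sum_{i\le m}z_i\langle e_i,h_i\rangle=\langle\xi_0,\tau\rangle+\sum_{l<m}\kappa(c_l)\langle\xi_l,[D_0,\theta_l]\rangle.\tag{8}$$
Call $\xi$ a *relation* if the last sum vanishes for all $\kappa$. Up to signs, relations are the linear relations among the $f_i$ as functions of $\kappa$.

*The sequence $\xi$ is a relation if and only if $[D_0,\xi_j]\in\mathfrak n_j$ for all $j$.* To see this, descend from $\xi_m=0$. If $[D_0,\xi_j]\in\mathfrak n_j$, then $[D_0,\xi_{j-1}]\in\mathfrak n_j$ too. The latter matrix lies in $\mathfrak n_{j-1}$ exactly when it is orthogonal to $\theta_j$. This is automatic unless $|c_j|=-1$. In that case it says that the coefficient of $\kappa(c_j)$ in (8) vanishes.

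By (7), the $\kappa$ that are $\mathfrak n$-triangular before $m$ form the common kernel of the $f_i$ at earlier returns. By Step 1, these functionals are jointly surjective over $\mathbb Z$. Since $p$ divides $f_m$ on their kernel, **there is a relation modulo $p$ with $z_m=1$.** By Lemma 5 there is no such relation over $\mathbb Z_p$. We will construct one.

**Step 3.** *Let $\xi$ be a relation modulo $p$ with $z_m=0$. If $\mathfrak a=\mathfrak n$, assume also that $\langle\xi_0,\tau\rangle=0$ for all $\tau$. Then, for some $\kappa$ and some $\gamma\in\mathfrak g\cap\mathfrak a_{m-1}$,*
$$\xi_j\equiv\gamma-\sum_{j<l<m}\kappa(c_l)[D_0,\theta_l]\pmod{\mathfrak a_j}\qquad(0\le j<m).\tag{9}$$

We first show that $\xi_j$ is orthogonal to $\mathfrak g\cap\mathfrak a_j^\perp$, descending from $\xi_{m-1}=0$. Let $X\in\mathfrak g\cap\mathfrak a_{j-1}^\perp$. If $c_j$ is $\mathfrak a^\perp$-free, the matrix $h_{j-1}$ of Step 1 is orthogonal to $\xi_{j-1}$ by (8). Subtracting a multiple of it, we may assume $X\in\mathfrak a_j^\perp$. For other crossings this holds already, by (7). Then $\langle\xi_{j-1},X\rangle=\langle\xi_j,X\rangle=0$. Thus $\xi_j\in\mathfrak g+\mathfrak a_j$ for all $j$.

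Now subtract a constant element of $\mathfrak g$ so that $\xi_0\in\mathfrak a_0$, and move from left to right. If $\xi_{j-1}\in\mathfrak a_{j-1}$, then $\xi_j$ is a multiple of $\theta_j$ modulo $\mathfrak a_j$. If $c_j$ is $\mathfrak a$-free, remove this multiple by subtracting a sequence $h$ from Step 1. Otherwise the multiple is zero, by (7) or by degree. This gives (9), and the case $j=m-1$ shows that $\gamma\in\mathfrak a_{m-1}$.

The matrix $\gamma$ lifts to $\mathfrak g\cap\mathfrak a_{m-1}$ over $\mathbb Z$. Indeed, commuting with $\Delta$ only requires certain entries to vanish and certain disjoint pairs of entries to agree up to sign.

**Step 4: doubling.** Double the strands, in the order $1^+,1^-,2^+,2^-,\dots$, this time with equal potentials on the two copies. Let the old matrices act as $X\otimes1$. For a $2\times2$ matrix unit $E$, the matrix $X\otimes E$ is upper triangular in frame $j$ exactly when $X\in\mathfrak a_j$. Here $\mathfrak a=\mathfrak n$ for the lower-left unit, and $\mathfrak a=\mathfrak b$ for the other three.

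For a scalar $y$ and $2\times2$ matrices $Y_1,\dots,Y_{m-1}$, with $Y_j=0$ unless $|c_j|=0$, define frames
$$Q_{m-1}=(1+y\,e_m\otimes N)P_{m-1},\qquad Q_{j-1}=Q_j(1+E_{k,k+1}\otimes Y_j)B(\varepsilon(c_j))^{-1}.$$
A frame up to upper triangular changes is a flag. The $Y_j$ are coordinates on the sequences of flags in which neighbours differ by the $2\times2$ block of crossings at $c_j$. For $y$ a unit, the flags of $Q_{m-1}$ and $P_{m-1}$ differ by one crossing, of strands $k^-$ and $(k+1)^+$.

Let $\mathcal X$ be the scheme over $\mathbb Z_p$ of those $(y,Y)$ for which

- every $Q_j^{-1}D_0Q_j$ is upper triangular, and
- the superdiagonal entries $((2i-1)^-,(2i)^+)$ of $Q_0^{-1}D_0Q_0$ vanish.

It contains the origin. To first order, $Q_j=\bigl(1+y\,e_m\otimes N+\sum_{j<i<m}e_i\otimes Y_i\bigr)P_j$. By Step 2, a tangent vector at the origin consists of four relations, one for each $E$. The relation for $E=N$ has $z_m=y$, and the others have $z_m=0$. The second defining condition says that the lower-left relation satisfies $\langle\xi_0,\tau\rangle=0$ for all $\tau$.

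Because $N^2=0$, the relation modulo $p$ from Step 2 gives an actual $\mathbb F_p$-point of $\mathcal X$, namely $y=1$, $Y_j=z_jN$. Apply (L) along the flags $P_{m-1},Q_{m-1},\dots,Q_0$, starting from the split matrix $D_{m-1}\otimes1$. This lifts the point to $\mathcal X(\mathbb Z_p)$. The second condition persists because superdiagonal entries of a split matrix are zero or units.

Conjugate this point by $1\otimes\operatorname{diag}(\lambda,1)$, where $\lambda\in\overline{\mathbb Q}_p$ and $0<\operatorname{ord}_p\lambda<1$. This multiplies $y$ and the upper-right entries of the $Y_j$ by $\lambda$. It divides the lower-left entries, which are multiples of $p$, by $\lambda$. Hence **$\mathcal X$ has points in the open unit polydisc with infinitely many values of $\operatorname{ord}_p y$.**

**Step 5: a tangent vector over $\mathbb Z_p$.** The following moves, with a small parameter $t$, preserve $\mathcal X$.

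- Apply $1+t\gamma\otimes E$ to all the flags, where $\gamma\in\mathfrak g\cap\mathfrak a_{m-1}$ is integral. This matrix commutes with $D_0$ and fixes the flag of $P_{m-1}$.
- For $l<m$ with $|c_l|=-1$, apply $1+t[D_0,\,Q_{l-1}(E_{k,k+1}\otimes E)Q_{l-1}^{-1}]$ to the flags with $j<l$. This matrix commutes with $D_0$ and fixes flag $l-1$.

The moves are given by power series over $\mathbb Z_p$, and they preserve $\operatorname{ord}_py$. By (9), their velocities at the origin span the space $V$ of tangent vectors modulo $p$ with $y=0$.

Divide the entries of the $Y_j$ into two groups $(u,u')$, so that $u$ gives coordinates on $V$. By the implicit function theorem over $\mathbb Z_p$, the moves carry each point from Step 4 into $\{u=0\}$.

On $\mathcal X\cap\{u=0\}$, no nonzero tangent vector modulo $p$ has $y=0$. By the implicit function theorem again, some of the defining equations determine $u'$ as a power series in $y$ over $\mathbb Z_p$, without constant term. The remaining equations become elements of $\mathbb Z_p[[y]]$ with infinitely many zeros in the open unit disc. By Weierstrass preparation, they vanish.

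So $\mathcal X$ contains a formal curve through the origin with parameter $y$. Its tangent vector gives a relation over $\mathbb Z_p$ with $z_m=1$, contradicting Step 2. ∎

### 6.4 End of the proof

By Lemma 6, each return $c_j$ has an integral coboundary $\delta\kappa_j$ that vanishes on earlier crossings and equals $1$ on $c_j$. By (R), subtracting multiples of these reduces any integral degree $0$ cocycle to zero. Thus $LCH^0_\varepsilon=0$, and $LCH_0^\varepsilon=0$ by (4).

Let $\varepsilon'\neq\varepsilon$ be an augmentation homotopic to $\varepsilon$ over $\mathbb Q$, and let $c_j$ be the first crossing where they differ. The differential of a crossing involves only earlier crossings. So on $c_1,\dots,c_j$, the difference $\varepsilon'-\varepsilon$ agrees with a rational coboundary for $\varepsilon$. By (R), $c_j$ is a return.

Put $\kappa=(\varepsilon'(c_j)-\varepsilon(c_j))\kappa_j$. Define $\varepsilon''$ from left to right by $\varepsilon'-\varepsilon''=\kappa\circ\partial$, extending $\kappa$ as an $(\varepsilon',\varepsilon'')$-derivation. Since $\partial^2=0$, this is an integral augmentation. It is homotopic to $\varepsilon'$ over $\mathbb Z$ and agrees with $\varepsilon$ on $c_1,\dots,c_j$. Repeating this finitely many times, we reach $\varepsilon$. This proves Theorem C and completes the proof of Theorem B. ∎
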